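\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Density Of Walls For K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the support of the wall structure which the Gross--Siebert algorithm attaches to the affine sphere of a maximally degenerating K3 surface. Every rational line segment carries a non-trivial wall function in both directions, so the walls are dense and no open chamber survives. We deduce that the walls are also dense in the base of the special Lagrangian fibration obtained by rotating any Jacobian elliptic K3 surface with $24$ nodal fibres, for all but countably many phases.
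\end{abstract}

\maketitle

\section{Introduction}

The Strominger--Yau--Zaslow conjecture~\cite{SYZ} explains mirror symmetry for a K3 surface in terms of a fibration by special Lagrangian tori. If all singular fibres are nodal, the base is a two-sphere $B$ with an integral affine structure away from $24$ focus-focus points. We call such a $B$ a \emph{nodal sphere}. Kontsevich--Soibelman~\cite{KS} and Gross--Siebert~\cite{GS} showed how to build a mirror from $B$, using corrections recorded by a collection of rays $\sS(B)$, the \emph{structure}. Two rays leave each singular point, and further rays are created by scattering wherever rays cross. The rays are the tropical images of holomorphic discs with boundary on the torus fibres. For K3 surfaces, the equality of the tropical and holomorphic disc counts is a theorem of Lin~\cite{Lin}.

The first question to ask about this infinite process is where the rays go. It is a folklore expectation that for a K3 surface the rays with non-trivial function are dense in $B$, but we know of no proof in the literature. The existing results concern a single crossing, or a non-compact base. Two lines which cross with sufficiently large multiplicity fill a cone with rays, by work of Reineke~\cite{Reineke}, Gross--Pandharipande~\cite{GP} and, in general, Gr\"afnitz--Luo~\cite{GL}. For a cubic surface with a triangle of lines every rational ray from the origin occurs, as shown by Gross--Hacking--Keel--Siebert~\cite{GHKS}. However, dense cones need not cover the base. For the complement of a smooth plane cubic Prince~\cite{Prince} found infinitely many open chambers which no ray enters; see also Gross--Rezaee~\cite{GR}.

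We first treat the spheres which arise from maximal degenerations. These are \emph{rational}: the transition functions can be taken in $\SL_2(\Z)\ltimes\Q^2$. As usual in the Gross--Siebert program, the singular points are placed at irrational points of their invariant lines. Every ray then lies on a rational line, and we show that this is the only constraint.

\begin{thm}\label{thm:rational}
Let $B$ be a rational nodal sphere whose singular points are irrational. For every rational point $p\in B$ and every rational direction $\xi$ at $p$, infinitely many rays of $\sS(B)$, counted with multiplicity, leave $p$ in the direction $\xi$. Thus the support of $\sS(B)$ is the union of all rational lines in $B$, and is dense.
\end{thm}

The base of a special Lagrangian fibration is usually not rational. Let $X\to\PP^1$ be an elliptic K3 surface with a section and $24$ nodal fibres, and let $\Omega$ be a non-zero holomorphic two-form. The fibres are Lagrangian for $\re\Omega$, which makes $\PP^1$ a nodal sphere $B(X,\Omega)$. The spheres $B(X,e^{i\theta}\Omega)$ are the bases of the special Lagrangian fibrations obtained from $X$ by hyperk\"ahler rotation; this is the setting of~\cite{Lin}.

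\begin{thm}\label{thm:elliptic}
For every such $X$ and all but countably many $\theta\in\R$, the rays of the structure on $B(X,e^{i\theta}\Omega)$ are dense.
\end{thm}

We make no claim about the exceptional phases, beyond those covered by Theorem~\ref{thm:rational}.

We do not run the scattering algorithm. Instead we produce rays by mutation, as is done for $\PP^2$ in~\cite{Prince}. On a nodal sphere, mutation takes the form of sliding a singular point along its invariant line~\cite{Symington,KS}, which changes the structure only along the path of the slide. The classification of Type III surfaces by Friedman--Scattone~\cite{FS} lets us slide any rational sphere to one glued from equilateral triangles. This sphere has a vertex from which a singular point can be sent in any rational direction, and its flat geometry supplies rays which reach $p$ from a dense set of directions. Finitely many such rays already force density, so density persists under small deformations. Ratner's theorem then yields Theorem~\ref{thm:elliptic}.

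\section{Nodal spheres and slides}
\label{sec:slides}

A \emph{nodal sphere} is a two-sphere $B$ with a finite set of \emph{nodes}, and an atlas on their complement $B_0$ with transition functions in $\SL_2(\Z)\ltimes\R^2$. Each node is modelled on the origin of $\R^2$ with the two charts
\begin{equation}\label{eq:node}
(x,y)\ \text{ on }\ \R^2\setminus\R_{\geq0}e,\qquad (x+\max(y,0),y)\ \text{ on }\ \R^2\setminus\R_{\leq0}e,
\end{equation}
where $e=(1,0)$. The line $y=0$ is the \emph{eigenline} of the node. We write $\Lambda$ for the local system of integral tangent vectors on $B_0$. If $B$ is rational we fix an atlas with transition functions in $\SL_2(\Z)\ltimes\Q^2$, which defines rational points and lines. Eigenlines are then rational.

\begin{definition}
Let $\sigma=[n,n']$ be an embedded segment which starts at a node $n$, runs along its eigenline and contains no other node. Choose the model~\eqref{eq:node} on a neighbourhood of $\sigma$, so that $\sigma\subset\R_{\geq0}e$. The \emph{slide} along $\sigma$ is the nodal sphere $B'$ obtained by using the first chart along $\sigma\setminus\{n'\}$. It has a node at $n'$ in place of $n$.
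\end{definition}

The spheres $B$ and $B'$ agree away from $\sigma$, so they have the same affine holonomy group. At an interior point of $\sigma$ their tangent spaces are identified by
\begin{equation}\label{eq:T}
T(x,y)=(x-\max(y,0),y).
\end{equation}
Slides preserve rational points and rational directions. We call two nodal spheres \emph{equivalent} if they are related by finitely many slides. The effect of moving a node past another node on the same eigenline is achieved by sliding the two in turn.

To deform $B$, choose a triangulation by straight triangles with the nodes among the vertices. The edge vectors form a cocycle with coefficients in $i_*\Lambda_\R$, where $i\colon B_0\to B$ is the inclusion. Its class in $H^1(B,i_*\Lambda_\R)$ is the \emph{radiance class}. A \emph{small deformation} of $B$ is obtained by perturbing this cocycle and gluing the new triangles by affine maps with unchanged linear parts. The result of a finite sequence of slides depends continuously on the initial sphere and on the lengths of the slides.

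\begin{lem}\label{lem:path}
The ends of a continuous path of nodal spheres with constant radiance class are equivalent.
\end{lem}
\begin{proof}
By compactness it suffices to treat a small deformation which changes the cocycle by the coboundary of a small cochain $f$. At an ordinary vertex $v$, moving $v$ by $f(v)$ changes only the triangulation. At a node $n$ the vector $f(n)$ is monodromy invariant, and moving $n$ by $f(n)$ is a slide.
\end{proof}

\section{Gluing equilateral triangles}
\label{sec:triangles}

In this section we find a convenient representative for each rational nodal sphere. We use the dictionary between affine spheres and degenerate K3 surfaces described in~\cite{EF,ABE,HK2}.

Let $(V,D)$ be a smooth rational surface with an anticanonical cycle. Its \emph{cone} is glued from one quadrant for each node of $D$, so that the primitive generators of consecutive rays satisfy $u_{j-1}+u_{j+1}=-D_j^2u_j$. Rational rays of the cone correspond to boundary divisors on iterated blow-ups of nodes of $D$, called \emph{corner blow-ups}. A \emph{toric model} is a contraction, on a corner blow-up, of disjoint $(-1)$-curves not contained in the boundary, whose result is a toric pair. When speaking of toric models we replace $(V,D)$ by a generic deformation.

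Toric models exist by \cite[Proposition~1.3]{GHK}. Applying this after one contraction, we see that any $(-1)$-curve not contained in the boundary is part of a toric model. Any two toric models are related by corner blow-ups and elementary transformations \cite[Proposition~3.27]{HK1}. An elementary transformation replaces one contracted curve by the other component of its fibre in a ruling.

Given a toric model, take the plane of its fan. For each contracted curve, place a node with radial eigenline on the corresponding ray, close to the origin. Away from the \emph{radial segments} joining these nodes to the origin, the result is the cone of $(V,D)$.

A \emph{Type III surface} $Y$ is a normal crossing union of such pairs, glued along their boundaries, whose dual complex triangulates $S^2$ and which satisfies the triple point formula. The cones of its components glue to a singular affine sphere $\Gamma(Y)$, triangulated by unimodular triangles. Choosing a toric model at every vertex produces a rational nodal sphere, which we call a \emph{resolution} of $\Gamma(Y)$.

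\begin{thm}[Friedman--Scattone~\cite{FS}; see also {\cite[\S1.2]{HK2}}]\label{thm:FS}
Let $t$ be the number of triple points of a Type III surface, and let $k$ be the divisibility of its logarithmic monodromy. Then $2k^2$ divides $t$. Two Type III surfaces with the same $t$ and $k$ are related by locally trivial deformations and elementary modifications.
\end{thm}

The following translation into affine geometry is well known; compare~\cite{EF,HK2}.

\begin{lem}\label{lem:dictionary}
\leavevmode
\begin{enumerate}
\item Two resolutions of $\Gamma(Y)$ are equivalent. The slides can be taken inside any disjoint discs about the vertices which contain the radial segments of both.
\item Type III surfaces related by locally trivial deformations and elementary modifications have equivalent resolutions.
\item After rescaling, every rational nodal sphere is equivalent to a resolution of some $\Gamma(Y)$.
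\end{enumerate}
\end{lem}
\begin{proof}
(1) Changing the distances from the nodes to a vertex is a sequence of slides. Corner blow-ups have no effect, and an elementary transformation slides one node through the vertex to the opposite ray.

(2) Deformations change neither $\Gamma(Y)$ nor its set of resolutions. There are two kinds of elementary modification. The first moves a $(-1)$-curve across a double curve, from one component to its neighbour. Choose toric models containing this curve before and after the move. The two resolutions then differ by sliding a node along the corresponding edge. The second kind flops a double curve. This exchanges the diagonals of a unit parallelogram, and alters the components only by corner blow-ups and their inverses.

(3) Slide the nodes to distinct rational points. Choose a rational triangulation in which each node is a vertex and has an edge along its eigenline. After rescaling and subdividing, the triangles are unimodular. The star of an ordinary vertex is the fan of a toric surface, and the star of a node is the cone of a toric surface blown up at one smooth point of its boundary. These pairs glue to a Type III surface; see \cite[Theorem~5.16]{ABE}. Sliding each node slightly off its vertex gives a resolution.
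\end{proof}

\begin{construction}\label{cons:model}
Fix $n\geq1$. Form a cylinder of circumference two from $\lfloor(n-1)/2\rfloor$ rows of four unit equilateral triangles; if there are no rows it is a circle. Close the top with a cone made from two triangles, and call its apex $v$. Close the bottom with a second such cone if $n$ is even, and by folding the boundary circle onto a single edge if $n$ is odd. This gives a sphere $M_n$ with $2n$ triangles, all of whose vertices have valency between $2$ and $6$. The vertices of valency less than $6$ are called \emph{singular}.
\end{construction}

Equilateral triangles satisfy $u_{j-1}+u_{j+1}=u_j$. Thus $M_n=\Gamma(Y_n)$, where the component of $Y_n$ at a vertex of valency $d$ is a del Pezzo surface of degree $d$ with a cycle of $d$ curves of square $-1$. These are examples of the minus-one form of Miranda--Morrison~\cite{MM}. At $v$ we use the following pair: take a generic cubic surface with a triangle of lines, blow up a very general point on each of two sides, and contract the third side.

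\begin{prop}\label{prop:model}
After rescaling, every rational nodal sphere is equivalent to a resolution of some $M_n$.
\end{prop}
\begin{proof}
Let $kM_n$ be the dilation of $M_n$ by $k$, subdivided into unit equilateral triangles. It belongs to a Type III surface with $2nk^2$ triple points whose new components are toric. In particular the dilation of a resolution of $M_n$, with sufficiently short radial segments, is a resolution of $kM_n$.

We claim that $k$ is the largest integer which divides all translations in the holonomy group of this resolution. It suffices to take $k=1$. The holonomy is then integral. A neighbour $w$ of $v$ has valency $2$, $4$ or $5$, so the holonomy contains the rotations through $2\pi/3$ about both $v$ and $w$. Their quotient is a translation of length $\sqrt3$, which is primitive. This proves the claim.

Fix $t$. By the claim and Lemma~\ref{lem:dictionary}(2), the spheres $kM_{t/2k^2}$, for the various $k$ with $2k^2\mid t$, belong to pairwise unrelated Type III surfaces. By Theorem~\ref{thm:FS} there are no more classes than this. Every Type III surface is therefore related to one of them, and we conclude by Lemma~\ref{lem:dictionary}.
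\end{proof}

We need two properties of $M_n$. The first uses the $\SL_2(\Z)$ symmetry of the cubic surface, as in~\cite{GHKS}.

\begin{lem}\label{lem:apex}
For every rational ray at $v$ there is a toric model which places a node on that ray.
\end{lem}
\begin{proof}
The ray corresponds to a boundary divisor $F$ on a corner blow-up of the cubic surface. The cone of the cubic is $\R^2/\pm1$, and $\SL_2(\Z)$ acts transitively on its rational rays. Hence some image of its three-ray fan contains the ray of $F$. Passing through a common refinement, this fan defines another compactification of the same affine surface. Self-intersection numbers can be read from the affine structure, so the new boundary is again a triangle of $(-1)$-curves. The new compactification is therefore a smooth cubic surface with $F$ as one side of its triangle.

Eight lines outside the triangle meet $F$. Each gives a $(-1)$-curve on the common refinement, which misses the two very general points that we blow up. Any one of these curves is part of a toric model at $v$.
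\end{proof}

Let $p\in M_n$ be a rational point which is not a singular vertex. Consider the straight segments from $v$ to $p$, not necessarily embedded, with no singular vertex in their interior. Let $A_p\subset\Lambda_p$ be the set of primitive vectors giving the directions in which they arrive. The next proof is the standard argument for square-tiled surfaces~\cite{GJ}.

\begin{lem}\label{lem:arrival}
The directions of the vectors in $A_p$ are dense in the circle.
\end{lem}
\begin{proof}
The cone angles at the singular vertices are less than $2\pi$, so a shortest path from $v$ to $p$ has none of them in its interior. It joins two rational points, and hence gives an element $m\in A_p$.

The linear holonomy of $M_n$ is finite. Let $S\to M_n$ be the finite cover, branched at singular vertices, on which it becomes trivial, and lift our path to $S$. For a suitable integer $N$ the developing map induces a covering $\pi\colon S\to\Lambda_\R/\frac1N\Lambda$ which is branched only over $0$, and which sends all preimages of $p$ and of the vertices to $0$. A punctured torus has finitely many covers of given degree. Hence the elements of $\SL(\Lambda)$ which lift to affine automorphisms of $S$ fixing $\pi^{-1}(0)$ pointwise form a subgroup $G$ of finite index.

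Applying these automorphisms to the lifted path shows that $Gm\subset A_p$. For any primitive $\xi$ not parallel to $m$, the group $G$ contains a non-trivial shear fixing $\xi$. The directions of the images of $m$ under its positive and negative powers converge to those of $\xi$ and $-\xi$.
\end{proof}

\section{Background on the Gross--Siebert algorithm}
\label{sec:background}

We recall the local theory from~\cite{KS,GPS,Gross}, with the convention that a wall travels in the direction of its exponent. Let $\ind(m)$ be the divisibility of $m\in\Z^2\setminus\{0\}$. Crossing a wall with function $1+\tau z^m$ from its right to its left acts by
\[
z^n\mapsto z^n(1+\tau z^m)^{(m\wedge n)/\ind(m)}.
\]
Take a finite family of non-zero vectors $m_i$, and consider the lines $(\R m_i,1+t_iz^{m_i})$ with independent formal variables $t_i$. There is a unique way to add outgoing rays at the origin so that the composite of the crossings along a loop is the identity. Write $m(a)=\sum a_im_i$. The added functions factor uniquely into binomials
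\[
(1+t^az^{m(a)})^{c(a)}\quad\text{on the rays }\R_{\geq0}m(a),
\]
and $c(a)$ depends only on those $m_i$ with $a_i\neq0$. We use two known results.

\begin{thm}\label{thm:local}
\leavevmode
\begin{enumerate}
\item \cite[Proposition~C.13]{GHKK} Each $c(a)$ is a non-negative integer.
\item \cite[\S4.7]{GP} Let $m_1,m_2$ be primitive and put $s=|m_1\wedge m_2|$. If $a_1,a_2$ are coprime positive integers with $a_1^2+a_2^2<sa_1a_2$, then $c(ja_1,ja_2)>0$ for some $j\geq1$.
\end{enumerate}
\end{thm}

In~\cite{GP} the second statement is made for the functions $(1+tx)^s$ and $(1+ty)^s$. Our version follows by passing to the lattice spanned by $m_1$ and $m_2$. We write $K(m_1,m_2)$ for the open cone of real vectors $a_1m_1+a_2m_2$ with $a_i>0$ and $a_1^2+a_2^2<sa_1a_2$.

For a finite multiset $\nu=\{m_i\}$, let $\Sc(\nu)$ be the multiset of outgoing exponents: the $m_i$ themselves, together with $c(a)$ copies of each $m(a)$. We regard multisets as functions with values in $\Z_{\geq0}\cup\{\infty\}$. The operation $\Sc$ is monotone, and we extend it to countable multisets by taking the supremum over finite submultisets.

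\begin{construction}\label{cons:structure}
Let $B$ be a nodal sphere. A \emph{ray} is a straight path with constant non-zero integral velocity, its \emph{exponent}, continued as far as possible. It passes through any node which it meets along the eigenline. Begin with two rays at each node, with exponents $e$ and $-e$.

Given the rays constructed so far and a point $p\in B_0$, list the exponents $m_i$ of all arrivals of these rays at $p$. For every finitely supported $a$ not used at an earlier stage, add $c(a)$ rays starting at $p$ with exponent $m(a)$. The \emph{structure} $\sS(B)$ is the countable collection obtained by iterating this step. We call $B$ \emph{generic} if no ray runs into a node transversally to its eigenline.
\end{construction}

If $B$ is rational then, by induction, all rays lie on rational lines. If moreover the nodes are irrational then $B$ is generic, since transverse rational lines meet in rational points.

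\begin{remark}
The Gross--Siebert algorithm \cite[Chapter~6]{Gross} also takes a polyhedral decomposition and a polarisation as input; we take the gluing data to be trivial. These choices attach a monomial to each ray, and make the process finite at each order. At every joint the algorithm forms the unique consistent completion, which is obtained from the one above by substituting monomials for the $t_i$. Its output is therefore $\sS(B)$, with the binomials on coincident rays multiplied together. By Theorem~\ref{thm:local}(1) no cancellation occurs.
\end{remark}

\section{Sliding the structure}
\label{sec:sliding}

A polarisation need not survive a sequence of slides. We therefore isolate the properties of $\sS(B)$ which we use, none of which refers to a polarisation.

\begin{definition}
A \emph{wall system} on $B$ is a function $\mu(p,m)\in\Z_{\geq0}\cup\{\infty\}$ of $p\in B_0$ and $m\in\Lambda_p\setminus\{0\}$. We require it to be supported on vectors tangent to countably many straight segments, and to satisfy the following conditions.
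\begin{enumerate}
\item[(W1)] The function $\mu(-,m)$ is non-decreasing along lines with velocity $m$. We put $\nu(p,m)=\lim_{\epsilon\downarrow0}\mu(p-\epsilon m,m)$.
\item[(W2)] $\mu(p,-)\geq\Sc(\nu(p,-))$ for all $p\in B_0$.
\item[(W3)] On an eigenline, $\mu(-,je)$ does not decrease as one passes the node with velocity $je$. If $j=\pm1$ it increases by at least one.
\item[(W4)] The function $\mu(-,m)$ vanishes on any segment with velocity $m$ which runs into a node transversally to its eigenline.
\end{enumerate}
Here $\infty\pm1=\infty$. The \emph{support} of $\mu$ is the set of $p$ with $\mu(p,-)\neq0$.
\end{definition}

If $B$ is generic, the number of times that rays of $\sS(B)$ leave $p$ with exponent $m$ is a wall system.

The next lemma is a planar form of the mutation invariance theorem of Gross--Hacking--Keel--Kontsevich \cite[Theorem~1.24]{GHKK}. We include a proof in the generality we need. Recall the map $T$ from~\eqref{eq:T}.

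\begin{lem}\label{lem:mutation}
Let $\nu=\{e,m_1,m_2,\ldots\}$ and $\nu'=\{-e,-T(-m_1),-T(-m_2),\ldots\}$. Then $\Sc(\nu')$ is obtained from $\Sc(\nu)$ by applying $T$ and replacing one copy of $e$ by $-e$.
\end{lem}
\begin{proof}
We may assume that $\nu$ is finite. Give $e$ the variable $t_0$, and set
\[
R=\Q[t_0^{\pm1}][\Z^2][[t_1,\ldots,t_r]],\qquad J=(t_1,\ldots,t_r),\qquad\{z^m,z^n\}=(m\wedge n)z^{m+n}.
\]
We call $e\wedge n$ the \emph{height} of $z^n$. Crossing the distinguished line upwards acts by $\kappa\colon z^n\mapsto z^n(1+t_0z^e)^{e\wedge n}$. Any other binomial $1+\tau z^m$ acts by $\exp\{h,-\}$, where $h=-\mathrm{Li}_2(-\tau z^m)/\ind(m)$.

Fix the distinguished line and the incoming halves of the other lines, and allow outgoing rays with arbitrary Hamiltonians in $J$. Count all horizontal rays, other than the distinguished line, as lying in the upper half-plane. Let $\exp\{H_\pm,-\}$ be the composites of the crossings from right to left through the upper and lower half-planes, where $H_\pm$ have no $z^0$ term. After inverting $1+t_0z^e$, consistency is the equation
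\begin{equation}\label{eq:consistent}
H_+=\kappa(H_-).
\end{equation}

Suppose that \eqref{eq:consistent} holds modulo $J^k$, and let $E$ be the part of $H_+-\kappa(H_-)$ of degree $k$ in $t_1,\ldots,t_r$. Split it by height as $E_{\geq0}+E_{<0}$. The map $\kappa$ preserves height. It introduces no denominators in non-negative height, while $\kappa^{-1}$ introduces none in negative height. Hence $E_{\geq0}$ and $\kappa^{-1}(E_{<0})$ lie in $R$. Outgoing rays of non-negative height contribute to $H_+$ and the others to $H_-$, so there is a unique choice of outgoing terms of degree $k$ which cancels $E$. Thus \eqref{eq:consistent} has a unique solution over $R$. It involves no negative power of $t_0$, so it is the completion described in \S\ref{sec:background}.

Now write $\kappa=\Sigma\kappa'$, where
\[
\Sigma(z^n)=z^n(t_0z^e)^{e\wedge n},\qquad\kappa'(z^n)=z^n(1+t_0^{-1}z^{-e})^{e\wedge n}.
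\]
Then $\Sigma$ is a Poisson automorphism of $R$, and \eqref{eq:consistent} becomes $\Sigma^{-1}(H_+)=\kappa'(H_-)$. So we obtain another consistent diagram by applying $\Sigma^{-1}$ to the walls in the upper half-plane, and giving the distinguished line the function $1+t_0^{-1}z^{-e}$. Its incoming exponents are $\nu'$, and their coefficients are again independent variables. By uniqueness it is the completion for $\nu'$. Finally, $\Sigma^{-1}$ takes binomials to binomials and acts on exponents by $(x,y)\mapsto(x-y,y)$.
\end{proof}

\begin{prop}\label{prop:slide}
Let $\mu$ be a wall system on $B$, and let $B'$ be the slide along $\sigma=[n,n']$. Assume that $n'$ lies on none of the segments carrying $\mu$ which are transverse to $\sigma$. Then there is a wall system $\mu'$ on $B'$ which equals $\mu$ away from $\sigma$. At an interior point $p$ of $\sigma$, the multiset $\mu'(p,-)$ is obtained from $\mu(p,-)$ by applying $T$ and replacing one copy of $e$ by $-e$.
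\end{prop}
\begin{proof}
At an interior point $p$ of $\sigma$ we have $\nu(p,e)\geq1$ by (W3) and (W1), so the definition makes sense. The incoming multisets $\nu(p,-)$ and $\nu'(p,-)$ are related as in Lemma~\ref{lem:mutation}, which gives (W2) for $\mu'$ at $p$. Since $\Sc(\nu')\geq\nu'$, this also gives (W1) for lines crossing $\sigma$. Along $\sigma$ we have changed $\mu$ by constants.

By (W4), only multiples of $e$ arrive at $n$, and parallel vectors do not scatter. We put $\mu'(n,-)=\nu'(n,-)$. Passing through $n$ with velocity $\pm e$, the jump of $\mu'$ is one less than that of $\mu$. Thus (W3) for $\mu$ gives (W1) for $\mu'$. Passing through $n'$ with velocity $\pm e$, the jump of $\mu'$ is one more than that of $\mu$. Thus (W1) for $\mu$ gives (W3) for $\mu'$. Other multiples of $e$ are unaffected, and (W4) holds at $n'$ by assumption.
\end{proof}

The assumption excludes only countably many lengths for the slide. If $\mu$ is carried by rational lines, it holds whenever $n'$ is irrational, and $\mu'$ is again carried by rational lines.

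\section{The affine manifold $B(X,\Omega)$}
\label{sec:elliptic}

We recall some standard facts about elliptic K3 surfaces; see~\cite{Huybrechts,GW,KS}. The orthogonal complement $L\subset H^2(X,\Z)$ of a fibre and the section is even and unimodular, of signature $(2,18)$. Let $\cD$ be a component of
\[
\{[\Omega]\in\PP(L_\C):\Omega^2=0,\ \Omega\cdot\bar\Omega>0\},
\]
and let $\Gamma\subset O(L)$ be its stabiliser. Points of $\cD$ correspond to positive planes in $L_\R$. By the Torelli theorem and the surjectivity of the period map, $\Gamma\backslash\cD$ is the moduli space of elliptic K3 surfaces with a section. Those with a singular fibre not of type $I_1$ form a proper closed analytic subset $Z\subset\cD$.

Let $\cD^\circ\subset L_\C$ be the set of non-zero vectors lying over $\cD\setminus Z$. Each $\Omega\in\cD^\circ$ determines a nodal sphere $B(\Omega)=B(X,\Omega)$. Its integral affine functions are the real parts of the periods $\int_\gamma\Omega$, for $\gamma\in H_2(X,X_u)$, where $X_u$ is the fibre over $u$. These periods extend continuously to the nodes, and $B(\Omega)$ depends continuously on $\Omega$. The Leray spectral sequence identifies the radiance class of $B(\Omega)$ with $\re\Omega\in L_\R$.

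\begin{lem}\label{lem:generic}
Given $\Omega\in\cD^\circ$, the sphere $B(e^{i\theta}\Omega)$ is generic for all but countably many $\theta$.
\end{lem}
\begin{proof}
As in~\cite{Lin}, each ray carries a relative class $\gamma$ whose boundary is dual to its exponent. For an initial ray this is a Lefschetz thimble, and classes add under scattering. Along a ray the real part of $e^{i\theta}\int_\gamma\Omega$ is constant and, with the appropriate global choice of sign, the imaginary part increases. By induction this period lies in $i\R_{>0}$. If the ray runs into a node, the limit of $\int_\gamma\Omega$ is therefore non-zero, and it determines $\theta$ modulo $2\pi$. Such limits form a countable set which does not depend on $\theta$.
\end{proof}

We also use the following consequence of Ratner's orbit closure theorem~\cite{Ratner}, in the manner of Amerik--Verbitsky~\cite{AV}. If $\rho\in L_\R$ has positive square and is not proportional to a rational vector, then $\Gamma\rho$ is dense in the quadric $\{x\in L_\R:x^2=\rho^2\}$. Indeed, the identity component $SO^\circ(1,18)$ of the stabiliser of $\rho$ is generated by unipotents, and is a maximal connected subgroup of $SO^\circ(2,18)$. By Ratner's theorem, either $\Gamma\rho$ is dense or $\Gamma$ meets this subgroup in a lattice. In the second case $\R\rho$ is rational, by Borel's density theorem.

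\begin{prop}\label{prop:leaf}
Let $\Omega\in\cD^\circ$, and let $U\subset\cD^\circ$ be non-empty and open. For all but countably many $\theta$, a rescaling of $B(e^{i\theta}\Omega)$ is equivalent to $B(\Omega')$ for some $\Omega'\in U$.
\end{prop}
\begin{proof}
Put $\rho_\theta=\re(e^{i\theta}\Omega)$. Reflection in $\rho_\theta^\perp$ induces an antiholomorphic involution $\iota_\theta$ of $\cD$. Its fixed locus $\cD_\theta$ consists of the positive planes containing $\rho_\theta$. This is a real hyperbolic space of dimension $18$, totally real in $\cD$. We claim that $\cD_\theta\setminus Z$ is connected for all but countably many $\theta$.

If it is disconnected, some irreducible component $Z'$ of $Z$ meets $\cD_\theta$ in real dimension at least $17$. Then $Z'\cap\iota_\theta(Z')$ has complex dimension at least $17$, so $\iota_\theta(Z')=Z'$. Suppose that this happens for the same $Z'$ and two phases with $\theta-\theta'\notin\pi\Q$. Realise $\cD$ as a bounded convex circular domain centred at $[\Omega]$. The composite $\iota_\theta\iota_{\theta'}$ rotates the plane of $\Omega$ and fixes its orthogonal complement, so it acts on this domain as multiplication by $e^{\pm2i(\theta-\theta')}$. Hence $Z'$ is invariant under the whole unit circle. For $x\in Z'$, the set $\{\lambda:\lambda x\in Z'\}$ is analytic in a disc of radius greater than one and contains the unit circle, so it contains $0$. Thus $[\Omega]\in Z'$, a contradiction. As $Z$ has countably many components, the claim follows.

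Take $\theta$ as in the claim, with $\R\rho_\theta$ irrational; this excludes only countably many further phases. The map $\re\colon\cD^\circ\to L_\R$ is open. By the density of $\Gamma\rho_\theta$, there are $\Omega'\in U$, $g\in\Gamma$ and $c>0$ with $\re(cg\Omega')=\rho_\theta$. Join $[\Omega]$ to $[g\Omega']$ in $\cD_\theta\setminus Z$, and lift this path to $\cD^\circ$ with constant real part $\rho_\theta$. By Lemma~\ref{lem:path}, $B(e^{i\theta}\Omega)$ is equivalent to $B(cg\Omega')$, which is a rescaling of $B(\Omega')$.
\end{proof}

\section{Proof of Theorems 1.1 and 1.2}
\label{sec:proof}

Rescaling a nodal sphere does not affect its wall systems, so we rescale freely. Fix $M=M_n$, and let $p\in M$ be a rational point which is not a singular vertex.

\begin{lem}\label{lem:cones}
Every non-zero $\xi\in T_pM$ lies in $K(m_1,m_2)$ for infinitely many pairs $m_1,m_2\in A_p$.
\end{lem}
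\begin{proof}
Normalise $\xi$ to have length one. By Lemma~\ref{lem:arrival} there are arbitrarily long $m_1,m_2\in A_p$ on opposite sides of $\xi$, each making an angle between $\pi/6$ and $\pi/4$ with it. The condition $\xi\in K(m_1,m_2)$ reads
\[
(\xi\wedge m_1)^2+(\xi\wedge m_2)^2<|m_1\wedge m_2|\,|\xi\wedge m_1|\,|\xi\wedge m_2|.
\]
The left side is at most a constant times $|m_1|^2+|m_2|^2$. The right side is at least a positive constant times $|m_1|^2|m_2|^2$. So the inequality holds once both vectors are long enough.
\end{proof}

\begin{lem}\label{lem:reach}
Let $B$ be a resolution of $M$ whose radial segments miss $p$, and let $m\in A_p$. After finitely many slides along segments missing $p$, an initial ray arrives at $p$ with exponent $m$, without having met another node.
\end{lem}
\begin{proof}
Let $\gamma$ be a segment from $v$ to $p$ which defines $m$. Slide the nodes along their radial segments into small discs about the singular vertices, chosen to miss $p$. By Lemmas~\ref{lem:apex} and~\ref{lem:dictionary}(1), further slides in these discs lead to a resolution with a node on the initial part of $\gamma$. Make the radial segments so short that $\gamma$ does not meet them after passing the outermost such node. From that node onwards $\gamma$ is a straight segment in the resolution, and it leaves the node along the eigenline.
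\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Let $\mu$ be the wall system of $\sS(B)$. Call a rational point $p$ \emph{full} if $\sum_{j\geq1}\mu(p,j\xi)=\infty$ for every primitive $\xi\in\Lambda_p$. We must show that every rational point is full.

Throughout we perturb the lengths of slides so that the nodes remain irrational, and transport $\mu$ by Proposition~\ref{prop:slide}. A slide permutes the rational directions at $p$ and changes each of the above sums by at most one. Hence $p$ is full after a slide if and only if it was full before. By Proposition~\ref{prop:model} we may therefore assume that $B$ is a resolution of $M$.

Suppose that $p$ is not a singular vertex. Shorten the radial segments so that they miss $p$, and take $m\in A_p$. After the slides of Lemma~\ref{lem:reach}, conditions (W3) and (W1) give $\nu(p,m)\geq1$. These slides do not change $\mu$ near $p$, so this inequality already held before them. It therefore holds for all $m\in A_p$ at once.

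Now let $\xi$ be primitive. By Lemma~\ref{lem:cones} and Theorem~\ref{thm:local}(2), infinitely many pairs in $A_p$ each contribute a positive multiple of $\xi$ to $\Sc(\nu(p,-))$. Different pairs give multi-indices $a$ with different supports, so these contributions add. By (W2), the point $p$ is full.

Finally, a singular vertex of $M$ is an ordinary point of the resolution. Each rational line arriving there has just passed through full points, so the vertex is full by (W1).
\end{proof}

\begin{prop}\label{prop:open}
Let $B$ be a rational nodal sphere. On any sufficiently small deformation $\widetilde B$ of $B$, every wall system has dense support.
\end{prop}
\begin{proof}
Fix a sequence of slides from $B$ to a resolution of $M$. Let $F\subset B$ be the union of the segments of these slides and the radial segments of the resolution. This is a closed nowhere dense set, away from which $B$ and $M$ have the same affine structure. Fix a straight triangulation of $B$ with the nodes among the vertices, and let $\Delta$ be one of its triangles.

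Choose a rational point $p\notin F$ in the interior of $\Delta$. By Lemma~\ref{lem:cones} and compactness, finitely many cones $K_j=K(m_{j,1},m_{j,2})$, with $m_{j,l}\in A_p$, cover the circle of directions at $p$. For each $m_{j,l}$, Lemma~\ref{lem:reach} gives a finite sequence of slides of $B$, all missing $p$, after which an initial ray passes through $p$ with this exponent without first meeting a node.

Let $\mu$ be a wall system on $\widetilde B$. Perform the same slides on $\widetilde B$, perturbing their lengths one at a time so that Proposition~\ref{prop:slide} applies. They still miss a fixed neighbourhood of $p$, and the initial ray in question moves only slightly. Hence $\nu(-,m_{j,l})\geq1$ on a segment which crosses this neighbourhood close to $p$. For each $j$ the two segments meet at a point $q_j$, and $q_j\to p$ as $\widetilde B\to B$. By (W2), Theorem~\ref{thm:local}(2) and (W1), the support of $\mu$ contains every segment in the deformed triangle $\widetilde\Delta$ which leaves $q_j$ in a rational direction of $K_j$. It is therefore dense in $(q_j+K_j)\cap\widetilde\Delta$.

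Fix $r>0$. The open cones $K_j$ cover the circle, so once the $q_j$ are close enough to $p$ the sets $q_j+K_j$ cover all points at distance at least $r$ from $p$. Repeat the argument with a second point $p'$ in $\Delta$, taking $r$ so small that the discs of radius $r$ about $p$ and $p'$ are disjoint. The support is then dense in all of $\widetilde\Delta$. There are finitely many triangles, and the required closeness of $\widetilde B$ to $B$ does not depend on $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Since $\re\colon\cD^\circ\to L_\R$ is open, there is an $\Omega_0\in\cD^\circ$ with rational real part. The radiance class of $B(\Omega_0)$ is the class of the translational part of its holonomy, so $B(\Omega_0)$ is rational. Choose an open neighbourhood $U$ of $\Omega_0$ so small that Proposition~\ref{prop:open} applies to each $B(\Omega')$ with $\Omega'\in U$, and to its sufficiently small deformations.

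Let $\theta$ lie outside the countable sets of Lemma~\ref{lem:generic} and Proposition~\ref{prop:leaf}. The structure on $B(X,e^{i\theta}\Omega)$ then defines a wall system $\mu$. After rescaling, finitely many slides lead from this sphere to some $B(\Omega')$ with $\Omega'\in U$. Perturb their lengths so that Proposition~\ref{prop:slide} applies at each step. We obtain a wall system on a small deformation of $B(\Omega')$, and its support is dense by Proposition~\ref{prop:open}. It agrees with $\mu$ away from finitely many segments, so the support of $\mu$ is dense as well.
\end{proof}

\end{document}
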